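\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\m}{\mathfrak m}

\title{Centrally Symmetric Skew Diagrams Are Determined\\ by Their Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an open problem to decide when two skew diagrams have the same Schur function. A conjectural answer of McNamara and van Willigenburg predicts that a connected diagram fixed by the half-turn shares its Schur function with no other diagram. We prove this for all connected diagrams. It follows that the number of connected diagrams with a given Schur function is either $1$ or even. The proof rests on a bilinear identity that every pair of connected diagrams with equal Schur functions satisfies. The same identity gives a coprimality condition under which an asymmetric diagram is determined up to the half-turn.
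\end{abstract}

\section{Introduction}

A \emph{skew diagram} $D=\lambda/\mu$ is the set of cells $(r,c)$ with $\mu_r<c\le\lambda_r$, where $\mu\subset\lambda$ are partitions. We identify diagrams that differ by a translation. A diagram is \emph{connected} if any two of its cells are joined by a path of cells in which neighbors share an edge. We denote by $s_D$ the skew Schur function of $D$, and we call $D$ and $E$ \emph{equivalent} if $s_D=s_E$. Each diagram $D$ is equivalent to its rotation $D^*$ by $180^\circ$. We say that $D$ is \emph{centrally symmetric} if $D=D^*$.

The Schur function of a diagram is the product of those of its connected components. The classification of equivalent diagrams therefore reduces to the connected case, by the following result.

\begin{thm}[Reiner, Shaw and van Willigenburg \cite{RSW}]\label{irred}
If $D$ is connected, then $s_D$ is irreducible in the ring $\mathbb Z[h_1,h_2,\dots]$ of symmetric functions.
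\end{thm}

Billera, Thomas and van Willigenburg \cite{BTW} classified the equivalences among \emph{ribbons}, the connected diagrams with no $2\times2$ square. Reiner, Shaw and van Willigenburg \cite{RSW} constructed many further equivalences, and conjectured that the size of every equivalence class is a power of $2$. McNamara and van Willigenburg \cite{MW} then proposed a complete classification. According to their conjecture, one obtains the class of a connected diagram by factoring the diagram under a certain composition operation and rotating some of the factors. The class then has $2^\kappa$ elements, where $\kappa$ is the number of irreducible factors that are not centrally symmetric. Rotating all the factors rotates the diagram, so a centrally symmetric diagram should be alone in its class.

The necessity part of this conjecture asks one to show that all other diagrams are \emph{in}equivalent. It has been established for restricted families, including ribbons \cite{BTW}, multiplicity-free diagrams (Gutschwager \cite{Gut}), and diagrams with a single $2\times m$ or $m\times2$ block (Jin and Li \cite{JL}).

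In this paper we prove the prediction for centrally symmetric diagrams, with no restriction on their size or thickness (Theorem \ref{main}). This determines all classes with one element, and shows that no other class has odd size. We attach to each diagram a projection on a space of truncated power series. Differentiating the Jacobi--Trudi determinant then gives a bilinear identity between the projections of equivalent diagrams. In Section 5 we apply this identity to a family of asymmetric diagrams. We do not prove the full conjecture of \cite{MW}, nor the full power-of-two conjecture of \cite{RSW}.

\section{Skew diagrams and their cores}

Let $D=\lambda/\mu$ be a connected diagram with $\ell$ rows. It meets $n$ consecutive diagonals $\{c-r=\text{const}\}$, which we number $1,\dots,n$ from the southwest. Suppose that row $r$ occupies the diagonals $j_r+1,\dots,i_r$, and put
\[
I=\{i_1>\dots>i_\ell\},\qquad J=\{j_1>\dots>j_\ell\}.
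\]
Then $i_1=n$ and $j_\ell=0$, and the pair $(I,J)$ determines $D$. The pair belonging to $D^*$ is $(n-J,\,n-I)$. With $h_0=1$ and $h_k=0$ for $k<0$, the Jacobi--Trudi identity reads
\begin{equation}\label{JT}
s_D=\det M,\qquad M=(h_{i-j})_{i\in I,\,j\in J}.
\end{equation}
We always list rows and columns of such matrices in increasing order.

The \emph{core} $D^\circ$ of $D$ is the set of cells $(r,c)\in D$ with $(r+1,c+1)\in D$. It is a skew diagram, possibly empty or disconnected. Since $D$ is connected we have $i_{r+1}\ge j_r$, and row $r$ of the core occupies the diagonals $j_r+1,\dots,i_{r+1}$. The sets $I^\circ=I\setminus\{n\}$ and $J^\circ=J\setminus\{0\}$ lie in $[1,n-1]$, and
\begin{equation}\label{JTcore}
\det M^\circ=s_{D^\circ}\ne0,\qquad M^\circ=(h_{i-j})_{i\in I^\circ,\,j\in J^\circ}.
\end{equation}

The variable $h_n$ occurs in $M$ only in position $(n,0)$, and its cofactor is $\pm s_{D^\circ}$. Hence $n$ is the largest index for which $h_n$ occurs in $s_D$. Together with Theorem \ref{irred}, this shows that every diagram equivalent to $D$ is connected and meets exactly $n$ diagonals.

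Our main result is the following.

\begin{thm}\label{main}
Let $D$ be a connected, centrally symmetric skew diagram. If $E$ is a skew diagram with $s_E=s_D$, then $E=D$.
\end{thm}

\begin{cor}\label{parity}
For a connected skew diagram $D$, the following are equivalent:

(a) $D$ is centrally symmetric;

(b) the equivalence class of $D$ has one element;

(c) the equivalence class of $D$ has an odd number of elements.
\end{cor}

\begin{proof}
Theorem \ref{main} says that (a) implies (b), and (b) clearly implies (c). Rotation is an involution on each class, so a class of odd size contains a centrally symmetric diagram. By Theorem \ref{main}, that diagram is the only element of the class. Thus (c) implies (a).
\end{proof}

By Theorem \ref{irred} and unique factorization, there is also a version for disconnected diagrams. If all components of $D$ are centrally symmetric and $s_E=s_D$, then $E$ has the same multiset of components as $D$.

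\section{A bilinear identity for equivalent diagrams}

The only connected diagram with $n=1$ is a single cell, so we fix $n\ge2$. All diagrams in this section are connected and meet $n$ diagonals. Put
\[
K=\mathbb Q(h_1,\dots,h_{n-1}),\qquad R=K[z]/(z^n),\qquad \m=zR,
\]
and let $h=1+h_1z+\dots+h_{n-1}z^{n-1}\in R$. For $f\in R$, we write $\val f$ for the least exponent of $z$ that occurs in $f$, with $\val0=\infty$.

By (\ref{JTcore}), there is a unique polynomial
\[
u_D=1+\sum_{j\in J^\circ}u_jz^j\in R
\]
such that $p_D:=hu_D\in R$ has no term $z^i$ with $i\in I^\circ$. In other words, $p_D/u_D$ is the Pad\'e approximant to $h$ with prescribed gaps in its numerator and denominator.

\begin{lem}\label{lemW}
The element $W=u_Du_{D^*}$ of $R$ depends only on $s_D$.
\end{lem}

\begin{proof}
The polynomial $s_D$ has degree one in $h_n$. Let $\eta\in K$ be its root, and substitute $h_n=\eta$ in $M$. The resulting matrix is singular and has the invertible submatrix $M^\circ$, so its last row is a linear combination of the other rows. Those rows annihilate the coefficient vector $\mathbf u=(u_j)_{j\in J}$ of $u_D$, by the definition of $u_D$. Hence $M\mathbf u=0$.

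Write $u_{D^*}=\sum_{i\in I}v_iz^{n-i}$ and $\mathbf v=(v_i)_{i\in I}$. The same argument for $D^*$ gives $\mathbf v^{T}M=0$. Now differentiate $M\mathbf u=0$ with respect to $h_m$, where $1\le m\le n-1$, and multiply on the left by $\mathbf v^T$. Since $u_0=v_n=1$, we obtain
\[
0=\mathbf v^T\frac{\partial M}{\partial h_m}\mathbf u
=\frac{\partial\eta}{\partial h_m}+\sum_{i-j=m}v_iu_j
=\frac{\partial\eta}{\partial h_m}+[z^{n-m}]\,W.
\]
The constant term of $W$ is $1$, so $\eta$ determines $W$.
\end{proof}

Define two subspaces of $\m$ by
\[
X_D=p_D^{-1}\Span_K\{z^a: 1\le a\le n-1,\ a\notin I\},\qquad
Y_D=u_D^{-1}\Span_K\{z^j: j\in J^\circ\}.
\]
To write $f\in\m$ as $x/p_D+y/u_D$, with $x$ and $y$ in the two displayed spans, is to solve
\begin{equation}\label{split}
fp_D=x+hy.
\end{equation}
Comparing the coefficients of $z^i$ for $i\in I^\circ$ gives a linear system for $y$ with matrix $M^\circ$. The remaining coefficients then determine $x$. Hence $\m=X_D\oplus Y_D$. We denote by $\Pi_D$ the projection of $\m$ onto $Y_D$ along $X_D$.

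For a $K$-linear map $T:\m\to\m$ and for $f,g\in\m$, put
\[
Q(T)(f,g)=Tf\cdot Tg-T(f\cdot Tg+g\cdot Tf).
\]
This is the quadratic part of the Rota--Baxter identity \cite{Bax}. We need no results about Rota--Baxter operators.

\begin{lem}\label{lemQ}
Both $\Pi_D+\Pi_{D^*}$ and $Q(\Pi_D)+Q(\Pi_{D^*})$ depend only on $s_D$.
\end{lem}

\begin{proof}
By $K$-linearity, it suffices to evaluate these maps at elements $f,g\in\m$ with rational coefficients. For such an $f$, let $\delta_f$ be the derivation of $K$ with $\delta_fh_m=[z^m](fh)$. We extend it to $R$ by $\delta_fz=0$, so that $\delta_fh=fh$.

Write $u,p,\Pi$ for $u_D,p_D,\Pi_D$. Differentiating $p=hu$ gives
\begin{equation}\label{first}
f=\frac{\delta_fp}{p}-\frac{\delta_fu}{u}.
\end{equation}
Differentiation removes the constant terms of $p$ and $u$ and creates no new exponents. Thus $\delta_fp/p\in X_D$ and $\delta_fu/u\in Y_D$, and so
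\begin{equation}\label{logder}
\frac{\delta_fu}{u}=-\Pi f,\qquad \frac{\delta_fp}{p}=f-\Pi f.
\end{equation}
It follows that $(\Pi_D+\Pi_{D^*})f=-\delta_fW/W$. By Lemma \ref{lemW}, this proves the first assertion.

Next, apply $\delta_g$ to (\ref{first}). Since $\delta_gf=0$, the element $Z=\delta_g(\delta_fu/u)$ also equals $\delta_g(\delta_fp/p)$. By (\ref{logder}),
\[
Z=\frac{\delta_g\delta_fu}{u}-\Pi f\cdot\Pi g
=\frac{\delta_g\delta_fp}{p}-(f-\Pi f)(g-\Pi g).
\]
The first fraction lies in $Y_D$ and the second lies in $X_D$. We apply $1-\Pi$ to the first expression, apply $\Pi$ to the second, and add. The result is
\[
-Z=(1-\Pi)(\Pi f\cdot\Pi g)+\Pi\bigl((f-\Pi f)(g-\Pi g)\bigr)=Q(\Pi)(f,g)+\Pi(fg).
\]
Adding the same equality for $D^*$, we get
\[
\bigl(Q(\Pi_D)+Q(\Pi_{D^*})\bigr)(f,g)=-\delta_g\Bigl(\frac{\delta_fW}{W}\Bigr)-(\Pi_D+\Pi_{D^*})(fg).
\]
The right-hand side depends only on $s_D$.
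\end{proof}

For $f,g\in\m$, we define
\[
\langle f,g\rangle=[z^n]\,(hWfg),
\]
where $hW$, $f$ and $g$ are lifted to $K[[z]]$ in any way. The value does not depend on the lifts, because $f$ and $g$ have no constant term. This symmetric bilinear form depends only on $s_D$.

\begin{lem}\label{lemadj}
We have $\langle\Pi_Df,g\rangle=\langle f,\Pi_{D^*}g\rangle$ for all $f,g\in\m$.
\end{lem}

\begin{proof}
Since $hW=p_Du_{D^*}$, we have
\[
\langle z^a/p_D,\ z^{n-i}/u_{D^*}\rangle=[z^n]\,z^{a+n-i}=0
\]
whenever $a\notin I$ and $i\in I^\circ$. Thus $\langle X_D,Y_{D^*}\rangle=0$. Interchanging $D$ and $D^*$ gives $\langle Y_D,X_{D^*}\rangle=0$. Both sides of the asserted equality are therefore equal to $\langle\Pi_Df,\Pi_{D^*}g\rangle$.
\end{proof}

We now pass to leading terms. The \emph{depth} of a nonzero linear map $T:\m\to\m$ is
\[
e=\max_{1\le m\le n-1}\bigl(m-\val(Tz^m)\bigr).
\]
When $e\ge0$, the \emph{symbol} of $T$ is the sequence
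\[
T[m]=[z^{m-e}]\,Tz^m\qquad(1\le m\le n-1).
\]
The symbol is not identically zero, and $T[m]=0$ for $m\le e$.

\begin{lem}\label{lemdepth}
If $D\ne E$, then $\Pi_D-\Pi_E$ is nonzero and has depth at least $0$.
\end{lem}

\begin{proof}
Otherwise $T=\Pi_D-\Pi_E$ satisfies $\val(Tf)>\val f$ for all nonzero $f\in\m$. For a nonzero $f\in Y_D$, the element $\Pi_Ef=f-Tf$ of $Y_E$ then has the same valuation as $f$. For a nonzero $f\in X_D$, the same holds for the element $f-\Pi_Ef=f+Tf$ of $X_E$.

By symmetry, the nonzero elements of $Y_D$ and of $Y_E$ have the same set of valuations, and likewise for $X_D$ and $X_E$. These two sets are $J^\circ$ and $[1,n-1]\setminus I$. Hence $D$ and $E$ have the same pair $(I,J)$, a contradiction.
\end{proof}

\begin{lem}\label{key}
Assume that $s_D=s_E$ and $E\notin\{D,D^*\}$. Put
\[
\alpha=\Pi_D-\Pi_E,\qquad \beta=\Pi_D-\Pi_{E^*},
\]
and let $d\ge0$ and $e\ge0$ be the depths of $\alpha$ and $\beta$.

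(a) We have $\alpha+\beta=\Pi_D-\Pi_{D^*}$.

(b) We have $\alpha[i]=-\alpha[n+d-i]$ for $d<i<n$, and $\beta[i]=-\beta[n+e-i]$ for $e<i<n$.

(c) If $i,j,k\in[1,n-1]$ and $i+j+k=n+d+e$, then
\begin{equation}\label{triple}
\alpha[i]\bigl(\beta[j]+\beta[k]\bigr)+\alpha[j]\bigl(\beta[i]+\beta[k]\bigr)+\alpha[k]\bigl(\beta[i]+\beta[j]\bigr)=0.
\end{equation}
\end{lem}

\begin{proof}
The depths are defined and non-negative by Lemma \ref{lemdepth}.

(a) This restates the equality $\Pi_D+\Pi_{D^*}=\Pi_E+\Pi_{E^*}$ of Lemma \ref{lemQ}.

(b) By Lemma \ref{lemadj}, the adjoint of $\alpha$ is $\Pi_{D^*}-\Pi_{E^*}=-\alpha$, and the adjoint of $\beta$ is $\Pi_{D^*}-\Pi_E=-\beta$. Since $hW$ has constant term $1$, we get
\[
\alpha[i]=\langle\alpha z^i,z^{n+d-i}\rangle=-\langle z^i,\alpha z^{n+d-i}\rangle=-\alpha[n+d-i].
\]
The computation for $\beta$ is the same.

(c) With $\Pi=\Pi_D$, the second assertion of Lemma \ref{lemQ} becomes
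\[
Q(\Pi)+Q(\Pi-\alpha-\beta)-Q(\Pi-\alpha)-Q(\Pi-\beta)=0.
\]
Since $Q$ is quadratic, only the terms bilinear in $\alpha$ and $\beta$ survive:
\begin{equation}\label{bilinear}
\alpha f\cdot\beta g+\beta f\cdot\alpha g-\alpha(f\cdot\beta g+g\cdot\beta f)-\beta(f\cdot\alpha g+g\cdot\alpha f)=0.
\end{equation}
We pair (\ref{bilinear}) with an element $t\in\m$ and use the adjoints found in (b). This gives
\[
\langle\alpha f\cdot\beta g+\beta f\cdot\alpha g,\ t\rangle
+\langle f\cdot\beta g+g\cdot\beta f,\ \alpha t\rangle
+\langle f\cdot\alpha g+g\cdot\alpha f,\ \beta t\rangle=0.
\]
Take $(f,g,t)=(z^i,z^j,z^k)$. Each of the six terms is the coefficient of $z^n$ in $hW$ times a product of valuation at least $i+j+k-d-e=n$. It therefore equals the product of the corresponding entries of the two symbols, and (\ref{triple}) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

We show that the leading terms of $\alpha$ and $\beta$ cannot cancel.

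\begin{lem}\label{nocancel}
In the setting of Lemma \ref{key}, the map $\alpha+\beta$ is nonzero and has depth $\max(d,e)$.
\end{lem}

\begin{proof}
The assertion can fail only if $d=e$ and $\beta[m]=-\alpha[m]$ for all $m$. Assume that this happens. Then (\ref{triple}) becomes
\begin{equation}\label{quad}
\alpha[i]\alpha[j]+\alpha[j]\alpha[k]+\alpha[k]\alpha[i]=0
\end{equation}
for all $i,j,k\in[1,n-1]$ with $i+j+k=n+2d$.

Let $V\subset K$ be the set of nonzero entries of the symbol of $\alpha$. It is finite and non-empty, and $V=-V$ by Lemma \ref{key}(b). Take any $c\in V$. By Lemma \ref{key}(b) again, the values $c$ and $-c$ occur at two distinct indices in $(d,n)$ whose sum is $n+d$. The smaller of these indices, say $i$, satisfies
\[
\alpha[i]=\pm c,\qquad i>d,\qquad 2i<n+d.
\]
Put $k=n+2d-2i$. The two inequalities give $d<k\le n-2$, so (\ref{quad}) applies to the triple $(i,i,k)$. It yields
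\[
\alpha[i]^2+2\alpha[i]\alpha[k]=0,
\]
that is, $\alpha[k]=\mp c/2$. Hence $c/2\in V$. Repeating the argument, we find that $V$ contains $c,c/2,c/4,\dots$. These elements are distinct because $K$ has characteristic zero, and this contradicts the finiteness of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D=D^*$ and $s_E=s_D$. As noted in Section 2, the diagram $E$ is connected and meets the same number $n$ of diagonals as $D$. Suppose that $E\ne D$. Then $n\ge2$ and $E\notin\{D,D^*\}$, so Lemma \ref{key} applies. Part (a) of that lemma gives $\alpha+\beta=\Pi_D-\Pi_{D^*}=0$, which contradicts Lemma \ref{nocancel}.
\end{proof}

\section{A further application of the identity}

Lemmas \ref{key} and \ref{nocancel} hold for all connected diagrams, so they can also be used when $D\ne D^*$. For this we need the symbol of $\Pi_D-\Pi_{D^*}$, which can often be read off from the core.

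Each connected component $C$ of $D^\circ$ occupies a maximal run $s+1,\dots,s+w$ of diagonals that contain at least two cells of $D$. We call $w$ the \emph{width} of $C$. We call $(s,s')$, where $s'=n-s-w$, the \emph{margins} of $C$. Both margins are positive. The component $C$ is \emph{matched} if $D^\circ$ has a component with margins $(s',s)$ and Schur function $s_C$. In particular, a component with $s=s'$ is matched with itself.

\begin{thm}\label{coprime}
Let $D$ be a connected skew diagram with non-empty core. Assume that exactly one of the components of $D^\circ$ of maximal width is unmatched, and that its margins are coprime. Then the only skew diagrams equivalent to $D$ are $D$ and $D^*$.
\end{thm}

The number of components of the core is arbitrary, and they may all have the same shape. The coprimality condition cannot be dropped. Indeed, the diagrams $(4,3,2,1)/(2)$ and $(4,3,2,1)/(1,1)$ are equivalent (see \cite{RSW}) and are not rotations of each other. The core of the first is a single cell with margins $(2,4)$.

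\begin{lem}\label{symbol}
Assume that $D^\circ$ is non-empty, and let $w$ be the maximal width of its components. Then $\Pi_D$ has depth $w$. For each component $C$ of width $w$, with margins $(s,s')$, we have
\[
\Pi_D[s+w]=\frac{1}{s_C}\,\frac{\partial s_C}{\partial h_w}\ne0.
\]
All other entries of the symbol of $\Pi_D$ are zero.
\end{lem}

\begin{proof}
The number of cells of $D^\circ$ on diagonal $m$ is
\[
\#\{j\in J^\circ:j<m\}-\#\{i\in I^\circ:i<m\}.
\]
To a component occupying the diagonals $s+1,\dots,t$ we assign the interval $[s,t]$. These intervals are pairwise disjoint. Each contains equally many elements of $I^\circ$ and $J^\circ$, and has $s\in J^\circ$ and $t\in I^\circ$. A number outside all the intervals lies either in both of $I^\circ,J^\circ$ or in neither. In the former case we regard it as an interval of length zero.

With respect to these intervals, $M^\circ$ is block lower triangular. The diagonal block of a component $C$ is its Jacobi--Trudi matrix $M_C$, and the block of an interval of length zero is $(1)$.

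By (\ref{split}), we have $\Pi_Dz^m=y/u_D$, where the coefficient vector of $y$ is obtained by applying $(M^\circ)^{-1}$ to the vector $([z^i]\,z^mp_D)_{i\in I^\circ}$. The latter vector vanishes at all $i<m$. Hence the coefficients of $y$ vanish on every interval lying entirely below $m$. It follows that $\val y\ge m-w$, and that equality requires $[m-w,m]$ to be the interval of a component $C$ of width $w$.

In that case the coefficient of $z^{m-w}$ in $y$ is the entry in the first row and last column of $M_C^{-1}$. The variable $h_w$ occurs in $M_C$ only in the last row and first column, so this entry is $s_C^{-1}\,\partial s_C/\partial h_w$. It is nonzero by (\ref{JTcore}) applied to $C$. Dividing $y$ by $u_D$ does not change this coefficient.
\end{proof}

We also use the theorem of Fine and Wilf \cite{FW}: a finite sequence that has periods $s$ and $s'$, and has at least $s+s'-\gcd(s,s')$ terms, has period $\gcd(s,s')$.

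\begin{proof}[Proof of Theorem \ref{coprime}]
Let $w\ge1$ be the maximal width, and let $(s,s')$ be the margins of the unmatched component of width $w$. Then $s\ne s'$. Put $i=s+w$ and $i'=s'+w$.

The components of the core of $D^*$ are the rotations of those of $D^\circ$, with their margins interchanged. By Lemma \ref{symbol}, the contributions of the matched components to the symbols of $\Pi_D$ and $\Pi_{D^*}$ coincide. Thus $\gamma=\Pi_D-\Pi_{D^*}$ has depth $w$, and its symbol is nonzero exactly at $i$ and $i'$.

Suppose that $s_E=s_D$ and $E\notin\{D,D^*\}$, and let $\alpha,\beta,d,e$ be as in Lemma \ref{key}. Replacing $E$ by $E^*$ if necessary, we may assume that $d\ge e$. Since $\alpha+\beta=\gamma$, Lemma \ref{nocancel} gives $d=w$. There are two cases.

\medskip
\emph{Case 1: $e=d$.}

For $d<m<n$, apply (\ref{triple}) to the triple $(m,\,n+d-m,\,d)$. This is allowed because $d\ge1$. We have $\alpha[d]=\beta[d]=0$, so Lemma \ref{key}(b) reduces the identity to $-2\alpha[m]\beta[m]=0$. The two symbols therefore have disjoint supports. By Lemma \ref{key}(b), each support has at least two elements. Hence the symbol of $\gamma$ has at least four nonzero entries, a contradiction.

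\medskip
\emph{Case 2: $e<d$.}

Now $\alpha$ has the same symbol as $\gamma$. We claim that the sequence $\beta[e+1],\dots,\beta[n-1]$ has period $s$.

Let $e<j<j+s<n$, and put $k=n+e-j-s$. Then $e<k<n$ and $i+j+k=n+d+e$. Since $i'=n-s$, both $j$ and $k$ are smaller than $i'$. So $\alpha[j]=0$ unless $j=i$, and $\alpha[k]=0$ unless $k=i$. Identity (\ref{triple}) therefore becomes
\[
r\,\alpha[i]\bigl(\beta[j]+\beta[k]\bigr)=0,
\]
where $r\in\{1,2,3\}$ is the number of entries of $(i,j,k)$ that equal $i$. By Lemma \ref{key}(b), we obtain $\beta[j]=-\beta[k]=\beta[j+s]$, which proves the claim.

Interchanging the roles of $i$ and $i'$ shows that the sequence also has period $s'$. It has $n-e-1\ge n-d=s+s'$ terms, and $\gcd(s,s')=1$, so it is constant by the theorem of Fine and Wilf. By Lemma \ref{key}(b), the constant is zero. Then the symbol of $\beta$ vanishes identically, which is impossible.

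\medskip
Both cases lead to a contradiction, so $E\in\{D,D^*\}$.
\end{proof}

\end{document}
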